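\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}

\begin{document}
\title{Generic bases depend on the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generic cluster characters and Lusztig's semicanonical basis are defined
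by Euler characteristics, which make sense over every algebraically closed
field. We show that the ground field is irrelevant for acyclic quivers but
not in general. In Dynkin type $D_N$ with $N\geq 19$, the semicanonical
bases obtained in characteristics $0,2,3,5,\ldots$ are pairwise distinct.
\end{abstract}

\maketitle

\section{Introduction}

Cluster categories and preprojective algebras produce elements of cluster
algebras as generating functions for Euler characteristics of varieties of
submodules. When the category is defined over the integers, one would like
to know whether these elements remember the ground field. For the rigid
representations of an acyclic quiver they do not. Such representations
have integral forms \cite{CB96a}, a fact which underlies the use of finite
fields in \cite{Qin12} and the study of integral cluster categories in
\cite{KS12}.

Rigid objects usually yield only part of a basis. To obtain a whole basis,
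one takes the general objects of suitable irreducible families. For
preprojective algebras, this gives the dual of Lusztig's semicanonical
basis \cite{Lusztig00} \cite{GLS05}. For cluster categories
\cite{Amiot09}, it gives the generic cluster characters of \cite{Dupont11}
\cite{GLS12} \cite{Plamondon13}. These constructions have been studied over
the complex numbers. Using $\ell$-adic Euler characteristics, as in
\cite{Palu08}, one can perform them over any algebraically closed field
$k$. As far as we know, their dependence on $k$ has not been determined.
For acyclic quivers, we check in Theorem~\ref{acyclic} that there is none.

Our first main result, Theorem~\ref{main1}, is that independence fails for
quivers with potential, and fails at every prime. We exhibit one quiver
with an integral potential, Jacobi-finite and rigid over every field, whose
generic cluster characters differ in any two distinct characteristics.

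Our second main result, Theorem~\ref{main2}, concerns the semicanonical
basis of a simple Lie algebra of type $D_N$, where $N\geq 19$. No two
characteristics give the same basis. More precisely, for each prime $p$, we
find a vector of the dual basis and an element of the enveloping algebra
whose pairing changes by
\[
\Delta_p=\frac{p-1}{p}\,\bigl(\alpha^p+\beta^p+5\bigr),
\qquad \alpha,\beta=\frac{-5\pm\sqrt5}{2},
\]
when we pass from characteristic $0$ to characteristic $p$, and does not
change in characteristics greater than $p$. We have $\Delta_2=10$ and
$\Delta_3=-30$, and $\Delta_p\neq 0$ for all $p$ because
$|\alpha^p+\beta^p|>5$. This should be contrasted with the canonical basis,
which is the same over all ground fields \cite{Lusztig91}. It also differs
from the phenomenon of $p$-canonical bases \cite{Williamson17}, since our
cohomology always has coefficients of characteristic $0$.

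The reason is elementary. Up to scalars, a general hyperplane in the space
of binary forms of degree $p$ contains $p$ powers of linear forms in
characteristic $0$, and only one in characteristic $p$. The work consists
in finding a general module whose submodules detect these points, and in
showing that nothing compensates for them. We do not decide what happens in
types $A$ and $E$, and we do not claim that the bound $19$ is optimal.

In section~2, we fix our conventions and treat acyclic quivers. In
section~3, we compare Euler characteristics of configuration spaces on the
projective line in different characteristics. In section~4, we relate
these spaces to quiver Grassmannians and prove the first main result. In
the last section, we construct the semicanonical basis over any
algebraically closed field and prove the second.

\section{General representations of acyclic quivers}

Let $k$ be an algebraically closed field. Varieties need not be
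irreducible. We write $\chi$ for the Euler characteristic of $\ell$-adic
cohomology with compact support. It is additive, multiplicative in Zariski
locally trivial fibrations, and invariant under bijective morphisms and
under extensions of algebraically closed fields. Over $\C$, it is the
topological Euler characteristic. In a family, the Euler characteristic of
the fibres is a constructible function. In positive characteristic, $\chi$
is not multiplicative in finite \'etale coverings, so we will never
integrate constructible functions.

\begin{lemma}\label{basechange}
Let $h:\mathcal Y\to S$ be a projective morphism of smooth $\Z$-schemes of
finite type, where $S\to\operatorname{Spec}\Z$ has geometrically
irreducible fibres. Suppose that over $k$, the differential of $h$ is
surjective at each point of the general fibre. Then the general fibres over
$k$ and over $\C$ have the same Euler characteristic.
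\end{lemma}
\begin{proof}
The image of the locus where $h$ is not smooth is closed. Its complement
$S^\circ$ has a $k$-point, and it is connected and dense because $S$ is
irreducible. Choose $\ell\neq\chr k$. By smooth and proper base change, the
sheaves $R^ih_*\mathbb Q_\ell$ are lisse on $S^\circ[1/\ell]$.
\end{proof}

Let $Q$ be a finite quiver without loops. We denote by $\Rep_d$ its space
of representations of dimension vector $d$, and by $\Lambda_d$ the variety
of nilpotent modules of dimension vector $d$ over its preprojective
algebra. Let $S_i$ be the simple module at $i$ and $\alpha_i$ its dimension
vector. Put $\eps_i(V)=\dim\Hom(V,S_i)$. The next lemma is due to Lusztig
\cite[\S12]{Lusztig91}. We recall the proof to show that it holds for all
$k$.

\begin{lemma}\label{components}
(1) Each irreducible component of $\Lambda_d$ has dimension $\dim\Rep_d$.

(2) Passing from $V$ to the kernel $V'$ of $V\to S_i^{\eps_i(V)}$ induces a
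bijection from the components of $\Lambda_d$ with general value $\eps_i=c$
to the components of $\Lambda_{d-c\alpha_i}$ with general value $\eps_i=0$.
Its inverse takes a general extension of $S_i^c$ by a general $V'$.
\end{lemma}
\begin{proof}
Let $E$ be the sum of the spaces $V_j$ over the edges joining $i$ to a
vertex $j$, and let $e=\dim E$. The locus $\eps_i=c$ fibres over the
Grassmannian of subspaces $V'_i\subset V_i$ of codimension $c$. A point of
the fibre is a module $V'$ with $\eps_i(V')=0$ together with a map from
$k^c$ to the kernel of the surjection $E\to V'_i$. Thus the fibre is a
vector bundle over an open subset of $\Lambda_{d-c\alpha_i}$. The
components of the locus correspond to those of this open subset, and the
dimensions differ by
\[
c(d_i-c)+c(e-d_i+c)=ce=\dim\Rep_d-\dim\Rep_{d-c\alpha_i}.
\]
On each component of $\Lambda_d$ with $d\neq0$, some $\eps_i$ is positive.
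So (1) follows by induction, and it implies (2).
\end{proof}

By duality, the analogue of (2) holds for the passage from $V$ to its
quotient by the largest submodule of the form $S_i^c$.

\begin{theo}\label{acyclic}
Let $Q$ be acyclic and let $M$ be general in $\Rep_d$. Then
$\Ext^1(U,M/U)=0$ for all subrepresentations $U$ of $M$, and the numbers
$\chi(\Gr_e(M))$ do not depend on $k$. Hence the generic cluster characters
of $Q$ do not depend on $k$.
\end{theo}
\begin{proof}
The pairs $(M,U)$ with $U$ of dimension vector $e$ form a vector bundle
over a product of Grassmannians. The differential of its projection to
$\Rep_d$ has cokernel $\Ext^1(U,M/U)$. Suppose that the closed set of those
$M$ for which one of these groups is nonzero is all of $\Rep_d$.

A nonzero linear form on $\Ext^1(U,M/U)$ is a nonzero family of maps
$M_j/U_j\to U_i$, indexed by the arrows $i\to j$, which satisfies the
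preprojective relations together with the structure maps of $M$. The
resulting module is nilpotent, being an extension of $M/U$ by $U$. Since
the linear form can be rescaled, all fibres of $\Lambda_d\to\Rep_d$ have
positive dimension. This contradicts Lemma~\ref{components}. We conclude by
Lemma~\ref{basechange}.
\end{proof}

The argument imitates Laumon's proof of the existence of very stable
bundles \cite{Laumon88}. In characteristic $0$, the vanishing follows from
generic smoothness, cf.~\cite{CR08}. For related separability results in
positive characteristic, see \cite{CB96b} and \cite{Vakil06}.

\section{Configurations on the projective line}

From now on, we fix a prime $p$. Let $K_j$ be the space of forms of degree
$j$ in $X$ and $Y$. We view $\PP^j=\PP(K_j)$ as the variety of effective
divisors of degree $j$ on the projective line, and we call the zeros of $X$
and $Y$ the points $0$ and $\infty$. Put $H=K_p\oplus K_p$, and let
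$L\subset H$ be a subspace of dimension $p$ meeting both summands
trivially. Then $(f,g)\mapsto(\operatorname{div}f,\operatorname{div}g)$ is
a morphism $\PP(L)\to\PP^p\times\PP^p$. For a variety $W$ over the space of
pairs of divisors, we denote by $W_L$ its pullback to $\PP(L)$.

\begin{lemma}\label{bertini}
Let $W=\PP^{j_1}\times\cdots\times\PP^{j_r}$ map to $\PP^p\times\PP^p$ by
\[
\mu(G_1,\ldots,G_r)=\Bigl(G+\sum m_iG_i,\; G'+\sum n_iG_i\Bigr),
\]
where $G,G'$ are fixed effective divisors supported on $\{0,\infty\}$.
Suppose that no pair $(m_i,n_i)\in\N^2$ vanishes in $k^2$. Then for general
$L$, the number $\chi(W_L)$ is the same over $k$ and over $\C$.
\end{lemma}
\begin{proof}
At a given point of $W$, choose a coordinate $T$ in which all the divisors
involved are given by monic polynomials. If $s$ is a root of $G_i$, the
logarithmic derivative of $\mu$ sends the tangent vector $G_i/(T-s)$ to
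$(m_i,n_i)/(T-s)$. So the rank of $d\mu$ is at least the number of distinct
roots of $G_1\cdots G_r$. Hence, for each $\rho$, the locus where the rank
is at most $\rho$ has dimension at most $\rho$.

Pull $\mu$ back to the open set $\{f\neq0,\ g\neq0\}$ of $\PP(H)$. We get a
morphism $\nu:\widetilde W\to\PP(H)$, where $\widetilde W$ is a
$\mathbb G_m$-bundle over $W$, and $\nu$ satisfies the same rank estimate.
Define $L$ by $c=p+2$ linear forms. At a point $w$ where $d\nu$ has rank
$\rho$, the condition $\nu(w)\in\PP(L)$ has codimension $c$ in the space of
these forms. Failure of transversality at $w$ has further codimension
$\max(0,\rho-c+1)$. The sum exceeds $\rho$, so $\nu$ is transversal to
$\PP(L)$ for general $L$.

The scheme of pairs $(w,L)$ with $\nu(w)\in\PP(L)$ is smooth over $\Z$. It
is projective over the scheme of subspaces $L$ meeting both summands of $H$
trivially, with fibres $W_L$. Now apply Lemma~\ref{basechange}.
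\end{proof}

\begin{defi}
A {\em graded set} is a disjoint union $\Sigma$ of finite sets
$\Sigma(m,n)$, where $m,n\in\N$, such that $\Sigma(0,0)$ consists of one
base point. Its series is $A_\Sigma=\sum|\Sigma(m,n)|\,u^mu'^n$. A
{\em local datum} is a triple of graded sets
$(\Sigma,\Sigma_0,\Sigma_\infty)$. We put $\Sigma_s=\Sigma$ for
$s\neq0,\infty$. A {\em configuration} is a choice of an element of
$\Sigma_s$ for each $s\in\PP^1$, almost always the base point.
\end{defi}

A configuration amounts to an element of $\Sigma_0\times\Sigma_\infty$ and
a family of reduced, pairwise disjoint divisors on
$\PP^1\setminus\{0,\infty\}$, indexed by the elements of $\Sigma$ other
than the base point. Thus the set $C$ of configurations is a disjoint union
of open subsets of products of projective spaces. A configuration with
local degrees $(m_s,n_s)$ maps to the pair of divisors
$(\sum m_ss,\sum n_ss)$. So $C_L$ is a variety.

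The proof of the next theorem uses a motivic Euler product, in the spirit
of \cite{GLM04} and \cite{Bilu23}.

\begin{theo}\label{euler}
Fix a local datum, independent of $k$, with $|\Sigma(0,n)|=1$ for all $n$.
Define integers $c_{m,n}$ by $A_\Sigma=\prod(1-u^mu'^n)^{-c_{m,n}}$. Let
$\chi_k$ be the value of $\chi(C_L)$ for general $L$ over $k$. Then
$\chi_k=\chi_\C$ if $\chr k=0$ or $\chr k>p$, and
\[
\chi_k=\chi_\C-(p-1)\,c_{p,0}\qquad\text{if }\chr k=p.
\]
\end{theo}
\begin{proof}
Let $\mathcal G(a,b)$ be the Grothendieck group of varieties over
$\PP^a\times\PP^b$, in which we identify the source and the target of each
bijective morphism over the base. Addition of divisors makes
$\mathcal G=\prod\mathcal G(a,b)$ a commutative ring, and
$W\mapsto\chi(W_L)$ is an additive function on it.

First suppose that $\Sigma_0=\Sigma_\infty=\Sigma$ and write $C=C(\Sigma)$.
The obvious morphism $C(\Sigma\times\Sigma')\to C(\Sigma)\times C(\Sigma')$
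is bijective. If $\Sigma=\N$, where $j$ has degree $(jm,jn)$, then
$C(\Sigma)$ maps bijectively to the space of divisors, so that its class is
\[
\zeta_{m,n}=\sum_{j\geq0}\,
\bigl[\PP^j\to\PP^{jm}\times\PP^{jn},\ G\mapsto(mG,nG)\bigr].
\]
For arbitrary $\Sigma$, move the factors with $c_{m,n}<0$ to the left hand
side of the formula for $A_\Sigma$. The resulting identity comes from an
isomorphism of graded sets. Therefore
$[C(\Sigma)]=\prod\zeta_{m,n}^{c_{m,n}}$. For an arbitrary local datum, we
get
\[
[C]=\prod_{m,n}\zeta_{m,n}^{c_{m,n}}\cdot
\prod_{s=0,\infty}\frac{A_{\Sigma_s}}{A_\Sigma}(u_s,u'_s),
\]
where $u_s$ and $u'_s$ are the classes of the points $(s,\emptyset)$ and
$(\emptyset,s)$.

So the part of $[C]$ of degree $(p,p)$ is an integral combination of
morphisms $\mu$ of the shape considered in Lemma~\ref{bertini}, with all
$j_i>0$ and with coefficients independent of $k$. By hypothesis,
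$c_{0,1}=1$ and $c_{0,n}=0$ for $n>1$. Let $\chr k$ be zero or at least
$p$. Then Lemma~\ref{bertini} applies to each term in which all $m_i$ are
less than $p$.

Consider a term with $m_1=p$. Then $j_1=1$, we have $G=0$, and there is at
most one further factor, of type $(0,1)$. If $n_1>0$ or $G'\neq0$, the
image of $\mu$ has codimension at least $p$, and $W_L$ is empty for general
$L$. The only remaining term is
\[
\PP^1\times\PP^p\to\PP^p\times\PP^p,\qquad (s,G_2)\mapsto(ps,G_2),
\]
and its coefficient is $c_{p,0}$. Here $W_L$ is the set of points $(a:b)$
such that $(aX+bY)^p$ lies in the first projection of $L$, which is a
general hyperplane of $K_p$. It is defined by an equation
$\sum_j\lambda_j\binom pj a^jb^{p-j}=0$ with general $\lambda_j$. There are
$p$ solutions if $\chr k=0$ or $\chr k>p$, and there is one if $\chr k=p$.
\end{proof}

\section{The hexagonal quiver}

Put $t=xyz$ and let $\Gamma$ be the group of Laurent monomials in $x,y,z$
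modulo $t$. It is the vertex set of a triangular lattice, with arrows from
$w$ to $wx$, $wy$ and $wz$. For $w=x^ay^bz^c$, put
$|w|=\max(a,b,c)-\min(a,b,c)$. The vertices with $|w|=j>0$ form a hexagon
with corners $x^j$, $x^jy^j$, $y^j$, $y^jz^j$, $z^j$, $x^jz^j$. We put
\[
\Omega=\{w\in\Gamma : 1\leq|w|\leq4\},\qquad v=x^3z^3.
\]
Let $Q$ be the full subquiver on the $60$ vertices of $\Omega$, together
with one more vertex $*$ and one arrow $*\to v$. Its potential is the sum
of the triangles $xyz$ minus the sum of the triangles $xzy$ contained in
$\Omega$. Let $J$ be the Jacobian algebra.

The $J$-modules vanishing at $*$ are the $\Gamma$-graded $k[x,y,z]$-modules
supported on $\Omega$. For $w\in\Omega$, the projective module $P_w$ is the
largest quotient supported on $\Omega$ of the free module generated in
degree $w$. The projective $P_*$ has radical $P_v$. In particular, $J$ is
finite-dimensional. Each oriented cycle equals a power $t^j$ in $J$. Modulo
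commutators, this element is independent of the base vertex, and it
vanishes on the outer hexagon. So the potential is rigid in the sense of
\cite{DWZ08} over every field.

Let $B$ be the set of monomials $x^ay^bz^c$ with $a,b,c\geq0$,
\[
3\leq\max(a,b,c)\leq4\quad\text{and}\quad\min(a,b,c)\leq2.
\]
It is a basis of the module $(x^3,y^3,z^3)/(x^5,y^5,z^5,t^3)$. If $w$ is
one of the six corners of the hexagon $|w|=3$, then $P_w$ is the submodule
spanned by the multiples of $w$ in $B$. Indeed, the minimal multiples of
$x^3$ of degree outside $\Omega$ are $x^5$, $x^3y^5$, $x^3z^5$ and $t^3$.
Those of $x^3y^3$ are $x^5y^3$, $x^3y^5$ and $t^3$. We put
\begin{align*}
P^1&=(K_{p-1}\otimes P_{x^3y^3})\oplus(K_{p-1}\otimes P_{y^3z^3})
\oplus(K_{p-2}\otimes P_v),\\
P^0&=(K_{p-1}\otimes P_{x^3})\oplus(K_{p-1}\otimes P_{y^3})
\oplus(K_{p-1}\otimes P_{z^3}).
\end{align*}
Using the inclusions between these projectives, we define $\pi:P^1\to P^0$
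by
\[
\pi(h_1,h_2,h_3)=(h_1+Yh_3,\ h_2-h_1,\ -h_2-Xh_3).
\]
Let $M$ be its cokernel. No element of $B$ is divisible by all three cubes.
Therefore
\[
M=\bigoplus_{\mu\in B}K_{d(\mu)}\,\mu,
\]
where $d(\mu)=p$ if $v$ divides $\mu$ and $d(\mu)=p-1$ otherwise. If a
variable takes $\mu\in B$ to $\mu'\in B$, it acts on the coefficients by
the identity, unless $d(\mu')>d(\mu)$. In that case, the variable is $z$ or
$x$, and it multiplies the coefficients by $X$ or $Y$ respectively. We
identify $M_v=K_p\,v\oplus K_p\,tv$ with $H$.

\begin{lemma}\label{rigidpres}
The map $\Hom(P^0,M)\to\Hom(P^1,M)$ is surjective. The orbit of $\pi$ under
the automorphisms of $P^1$ and $P^0$ is dense in $\Hom(P^1,P^0)$.
\end{lemma}
\begin{proof}
Each of the six corners $w$ carries the two monomials $w$ and $tw$. So the
map is the sum of two copies of
\begin{align*}
\End(K_{p-1})^3&\to\End(K_{p-1})^2\oplus\Hom(K_{p-2},K_p),\\
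(\theta_1,\theta_2,\theta_3)&\mapsto
(\theta_1-\theta_2,\ \theta_2-\theta_3,\ X\theta_1Y-Y\theta_3X).
\end{align*}
The kernel is the endomorphism algebra of the preprojective Kronecker
module $X,Y:K_{p-1}\rightrightarrows K_p$, which is $k$. The dimensions of
the two sides differ by one, so the map is surjective. By projectivity,
each morphism $P^1\to P^0$ then has the form $\theta^0\pi+\pi\theta^1$.
Thus the orbit map has surjective differential.
\end{proof}

We call a submodule $U\subset M$ {\em level} if the codimension of $U_w$ in
$M_w$ depends only on $|w|$. For $L\subset H$ as in section~3, let
\[
\mathcal Y_L=\{(l,U) : l\in\PP(L),\ U\subset M\text{ is level and }
l\subset U_v\}.
\]
To study this variety, we replace each $K_{d(\mu)}$ by $\co(d(\mu))$. This
gives a $J$-module $F$ in the category of coherent sheaves on $\PP^1$, with
$H^0(F)=M$. Let $\xi=(f,g)\in H$ with $f\neq0$. Since $t$ is nilpotent, the
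morphism $f+gt:F(-p)\to F$ is injective and its cokernel $\cn$ has finite
length. We have $H^0(F(-p))=P_v$ and $H^1(F(-p))=0$. So $H^0(\cn)$ is the
quotient of $M$ by the submodule generated by $\xi$.

\begin{lemma}\label{sheaves}
The level submodules of $M$ containing $\xi$ correspond bijectively to the
subobjects $\cu\subset F$ which contain $(f+gt)F(-p)$ and for which, at
each point $s$, the length of $F_w/\cu_w$ at $s$ depends only on $|w|$.
\end{lemma}
\begin{proof}
Fix the hexagon $|w|=j$. Along the four sides not containing $x^jz^j$, the
arrows identify all $\cn_w$ with one sheaf $\cn'$. At $x^jz^j$, we have
$\cn'(1)$. The compositions along the two remaining sides are $X$ and $Y$.
On the first of these sides, the arrows act on $F$ by diagonal matrices
with entries $1$ and $X$, and similarly on the second. The length of
$\cn_w$ is constant along the hexagon.

Let $U\subset H^0(\cn)$ be a submodule whose dimension is constant along
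each hexagon. Denote its components in $H^0(\cn')$ and $H^0(\cn'(1))$ by
$U'$ and $U''$. For a general linear form $\lambda$, comparing dimensions
gives $U''=\lambda U'$. So $U'$ is stable under $X/\lambda$ and is an
$\co$-submodule. Let $w$ lie on the first remaining side, with maps
$\sigma:\cn'\to\cn_w$ and $\tau:\cn_w\to\cn'(1)$. Since $\sigma(1)\tau=X$,
we have
\[
(X/\lambda)U_w\subset\lambda^{-1}\sigma(1)U''=\sigma U'\subset U_w.
\]
The second side is treated in the same way. Hence $U$ comes from a
subobject of $\cn$.

Finally, let $\cu\subset F$ have finite colength. Along a hexagon, its
colength at $s\neq0,\infty$ is constant. Its colength at $0$ is constant
outside the interior of the first remaining side, and its colength at
$\infty$ outside the interior of the second. So the total colength is
constant if and only if each local one is.
\end{proof}

\begin{prop}\label{local}
There is a local datum, independent of $k$, such that
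$\chi(\mathcal Y_L)=\chi(C_L)$ for all $L$. It satisfies $|\Sigma(0,n)|=1$
for all $n$, and
\[
\sum_{m\geq0}|\Sigma(m,0)|\,u^m=\frac{1+5u+5u^2}{(1-u)^5}.
\]
\end{prop}
\begin{proof}
Write $F_w=F^0_w\oplus F^1_w$, where the summands correspond to the
monomials with largest exponent $3$ and $4$. Each summand is zero or a line
bundle. An arrow either preserves the decomposition, in which case we call
it {\em even}, or maps $F^0$ to $F^1$ and kills $F^1$.

A subsheaf $\cu_w\subset F_w$ of finite colength is given by its projection
$\cu^0_w=F^0_w(-D_w)$, its intersection $\cu^1_w=F^1_w(-E_w)$ with $F^1_w$,
and a morphism $\eta_w:\cu^0_w\to F^1_w/\cu^1_w$. Here $D_w$ and $E_w$ are
effective divisors, taken to be zero if the summand vanishes. The
conditions of Lemma~\ref{sheaves} become:
\begin{itemize}
\item[(a)] $\cu^0\oplus\cu^1$ is a subobject of $F$ containing $fF(-p)$,
and the divisor $D_w+E_w$ depends only on $|w|$;
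\item[(b)] the $\eta_w$ commute with the even arrows, and $\eta_wf=gt$ as
morphisms $F^0_w(-p)\to F^1_w/\cu^1_w$.
\end{itemize}
Both conditions can be checked separately at each point $s$. Put
$m=\ord_sf$ and $n=\ord_sg$. Condition (a) consists of linear equations and
inequalities between $m$ and the multiplicities of the $D_w$ and $E_w$ at
$s$. It bounds these multiplicities by $m$.

Assume (a). If $F^0_w$ and $F^1_w$ are both nonzero, then so is
$t:F^0_w\to F^1_w$. Hence at $s$, we can write $\eta_w=h_wt$ for a rational
function $h_w$. Since $t$ commutes with the arrows, the requirement that
$h_wt$ define a morphism $\eta_w$ satisfying (b) is a system of congruences
of the three forms
\[
h_w\equiv0,\qquad h_w\equiv h_{w'},\qquad h_w\equiv g/f\pmod{\varpi^e}.
\]
Here $\varpi$ is a uniformizer at $s$. The exponents $e\in\Z$ depend only
on $m$, on the multiplicities, and on whether $s$ is $0$, $\infty$ or
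neither.

Such a system is solvable if and only if no chain of congruences with all
exponents greater than $n-m$ links $0$ to $g/f$. Necessity is clear. For
sufficiency, put $h_w=0$ if $h_w$ is linked to $0$ by such a chain, and
$h_w=g/f$ otherwise. We define $\Sigma_s(m,n)$ to be the set of families of
multiplicities which satisfy (a) and this criterion. This is a local datum
independent of $k$. For $m=0$, only the zero family occurs, corresponding
to $\cu=F$ at $s$.

Over $C_L$, we have families of divisors $D_w$ and $E_w$, and (b) is a
system of affine linear equations in a vector bundle, solvable in each
fibre. Over the strata where its rank is constant, the solutions form a
Zariski locally trivial bundle of affine spaces. The variety of solutions
maps bijectively to $\mathcal Y_L$ by Lemma~\ref{sheaves}. Thus
$\chi(\mathcal Y_L)=\chi(C_L)$.

It remains to count $\Sigma(m,0)$, so let $s\neq0,\infty$ and $n=0$. The
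multiplicities are constant along each hexagon. For $j=0,1,2$, let
$\delta_j$ and $\epsilon_j$ be those of $D$ and $E$ at the monomials with
smallest exponent $j$. Condition (a) says
\[
m\geq\delta_0\geq\delta_1\geq\delta_2,\qquad
\epsilon_0\geq\epsilon_1\geq\epsilon_2\geq0,\qquad
\delta_j\geq\epsilon_j.
\]
There is one unknown $h_0$ for the hexagon $|w|=3$ and one unknown $h_1$
for $|w|=2$. The congruences are
\[
h_j\equiv0\bmod\varpi^{-\delta_j},\qquad
h_j\equiv g/f\bmod\varpi^{\epsilon_{j+1}-m},\qquad
h_0\equiv h_1\bmod\varpi^{\epsilon_2-\delta_0}.
\]
By the criterion, they are solvable if and only if, for $j=0$ and $j=1$, we
have $\delta_j=m$ or $\epsilon_{j+1}=0$. The multiplicities are then
determined by the four colengths
\[
n_1=\delta_2,\quad n_2=\delta_1+\epsilon_2,\quad
n_3=\delta_0+\epsilon_1,\quad n_4=\epsilon_0,
\]
since $\delta_1=\min(n_2,m)$ and $\delta_0=\min(n_3,m)$. The inequalities
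say exactly that the five numbers
\[
n_1,\quad n_2-n_1,\quad n_3-n_2,\quad m-n_3+n_4,\quad m-n_4
\]
lie between $0$ and $m$. Their sum is $2m$. Hence
$|\Sigma(m,0)|=\binom{2m+4}{4}-5\binom{m+3}{4}$, which gives the stated
series.
\end{proof}

\begin{prop}\label{jump}
For general $L$, the number $\chi(\mathcal Y_L)$ has the same value as over
$\C$ if $\chr k=0$ or $\chr k>p$. If $\chr k=p$, it equals this value plus
$\Delta_p$.
\end{prop}
\begin{proof}
We have $1+5u+5u^2=(1-\alpha u)(1-\beta u)$. Taking logarithms in
Proposition~\ref{local} gives $\sum_{j\mid m}jc_{j,0}=5-\alpha^m-\beta^m$.
So $c_{1,0}=10$ and $pc_{p,0}=-(\alpha^p+\beta^p+5)$. Now apply
Theorem~\ref{euler}.
\end{proof}

Let $P'$ and $P''$ be projective $J$-modules without common summands. The
{\em generic $F$-polynomial} of index $[P'']-[P']$ is the generating
function of the numbers $\chi(\Gr_e(N))$, where $N$ is the cokernel of a
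general morphism $P'\to P''$. For a given index, it carries the same
information as the generic cluster character with principal coefficients.

\begin{theo}\label{main1}
For any two algebraically closed fields of different characteristics, there
is an index whose generic $F$-polynomials for $J$ over these two fields are
different.
\end{theo}
\begin{proof}
We may assume that one characteristic is $p$ and that the other is zero or
greater than $p$. Consider a general morphism
$P^1\oplus P_v^p\to P^0\oplus P_*^p$. Its component $P_v^p\to P_*^p$ is an
isomorphism onto the radical. After an automorphism of the source, this
component is the inclusion and the component $P^1\to P_*^p$ vanishes, while
the two others remain general. By Lemma~\ref{rigidpres}, we may then assume
that the component $P^1\to P^0$ is $\pi$.

So the cokernel $N$ restricts to $M$ on $\Omega$, and the arrow $*\to v$
identifies $N_*$ with a general subspace $L\subset M_v$ of dimension $p$.
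Thus $\mathcal Y_L$ is the disjoint union of the varieties $\Gr_e(N)$,
where $e$ runs through a set independent of $k$. We conclude by
Proposition~\ref{jump}.
\end{proof}

\section{Semicanonical bases}

Fix a simply laced Dynkin diagram. Let $U(\mathfrak n)$ be the positive
part of the corresponding enveloping algebra over $\mathbb Q$, with
Chevalley generators $e_i$. Let $V$ be a finite-dimensional module over the
preprojective algebra over $k$.

\begin{lemma}\label{serre}
There is a linear form $\varphi_V$ on $U(\mathfrak n)$ whose value on
$e_{i_1}^{(a_1)}\cdots e_{i_r}^{(a_r)}$ is the Euler characteristic of the
variety of flags of submodules $V=V^0\supset\cdots\supset V^r=0$ with
$V^{j-1}/V^j\cong S_{i_j}^{a_j}$.
\end{lemma}
\begin{proof}
The refinements of a step $S_i^a$ form a Zariski locally trivial flag
bundle, which contributes the factor $a!$. Steps at non-adjacent vertices
can be interchanged. Let $i$ and $j$ be adjacent, and consider flags with
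one step $E$ of dimension vector $2\alpha_i+\alpha_j$. At most one of the
two maps between $E_i$ and $E_j$ is nonzero. Over the stratum where both
vanish, the refinements of types $e_i^{(2)}e_j$ and $e_je_i^{(2)}$ are
unique, and those of type $e_ie_je_i$ form the bundle $\PP(E_i)$. Over each
of the two other strata, one of the first two types does not occur, while
the other one and the third type occur exactly once. This proves the Serre
relations.
\end{proof}

For a component $Z$ of some $\Lambda_d$, let $\varphi_Z$ be the value of
$\varphi_V$ at a general point $V$ of $Z$. To compare different fields, we
label the components as follows. Choose a vertex $i_0$ and a sequence
$i_1,i_2,\ldots$ containing each vertex infinitely often. First remove from
$V$ its largest quotient $S_{i_0}^{b_0}$. Then factor out the largest
submodule $S_{i_1}^{b_1}$, next the largest submodule $S_{i_2}^{b_2}$, and
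so on. We call $b=(b_0,b_1,\ldots)$ the {\em string} of $V$. The string of
a component is that of its general point.

\begin{prop}\label{basis}
The $\varphi_Z$ form a basis of the graded dual of $U(\mathfrak n)$. The
form $\varphi_Z$ determines the string of $Z$ by a rule independent of $k$,
and a component is determined by its string.
\end{prop}
\begin{proof}
The last claim follows from Lemma~\ref{components} and its dual. The form
$\varphi_V$ takes the value $1$ on
$e_{i_0}^{(b_0)}\cdots e_{i_2}^{(b_2)}e_{i_1}^{(b_1)}$ if $b$ is the string
of $V$, and the value $0$ if $b$ is lexicographically greater. This gives
the rule, and shows that the $\varphi_Z$ are linearly independent.

The preimage in $\Lambda_d$ of the orbit of $E\in\Rep_d$ is a vector bundle
with fibre dual to $\Ext^1(E,E)$. It is irreducible of dimension
$\dim\Rep_d$. So by Gabriel's theorem, the number of components of
$\Lambda_d$ is $\dim U(\mathfrak n)_d$.
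\end{proof}

We call this basis the {\em dual semicanonical basis over $k$}. It depends
only on $\chr k$. For $k=\C$, it is dual to the basis of \cite{Lusztig00}.

Let $n\geq18$. We obtain the diagram $D_{n+1}$ from the diagram $A_n$ with
vertices $1,\ldots,n$ by joining a new vertex $0$ to the vertex $2$. We
will realize $\mathcal Y_L$ by flags of submodules. The method is a direct
form of the passage from flags to quiver Grassmannians in \cite{GLS12}.

Let $\Pi$ be the preprojective algebra of $A_n$. It is selfinjective. Its
modules are the graded $k[x,y]$-modules concentrated in degrees
$1,\ldots,n$, where $\deg x=-1$ and $\deg y=1$. We will use the formula
\cite[Lemma~1]{CB00}
\begin{equation}\label{cb}
\dim\Ext^1(V,V')=\dim\Hom(V,V')+\dim\Hom(V',V)-(V,V'),
\end{equation}
where $(V,V')$ is the symmetric Cartan form on the dimension vectors.

Put $\mm=(x,y)$. We identify $\Gamma$ with the set of pairs $(i,m)\in\Z^2$
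with $i+m$ even by
\[
x^ay^bz^c\mapsto(5-a+b,\ 9-a-b+2c).
\]
Then $\Omega$ lies in the rectangle $1\leq i\leq9$, $1\leq m\leq17$, and
$v=(2,12)$. For $w=(i,m)$ with $1\leq i\leq n$ and $m\geq1$, let $T_w$ be
the quotient by $\mm^m$ of the projective $\Pi$-module at $i$. It has a
basis formed by the $x^ay^b$ with $a\leq i-1$, $b\leq n-i$ and $a+b<m$. It
is projective if $m\geq n$. For all other $w$, we put $T_w=0$. The
following fact is known, cf.~\cite{BIRS09}.

\begin{lemma}\label{trigid}
We have $\Ext^1(T_w,T_{w'})=0$ for all $w,w'\in\Gamma$.
\end{lemma}
\begin{proof}
Let $w=(i,m)$ and $w'=(j,l)$. By \eqref{cb}, we may assume $n>m\geq l$. It
suffices to show that there is no nonzero morphism $\theta$ to $T_{w'}$
from the $m$th radical power of the projective at $i$. We may assume that
$\theta$ is bihomogeneous, so that it sends each generator $x^ay^b$, where
$a+b=m$, to a multiple of $x^{a-a'}y^{b-b'}$ for fixed integers $a',b'$.
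Then $j=i-a'+b'$. The degree $m-a'-b'$ is less than $l$ and has the parity
of $l$. So it is at most $l-2$, and $a'+b'>0$.

Take the largest $a$ with $\theta(x^ay^b)\neq0$. If $b=0$, then $b'\leq0$.
If $b>0$, then $x\theta(x^ay^b)=y\theta(x^{a+1}y^{b-1})=0$. This forces
$a-a'=j-1$, and so $b'=a+1-i\leq0$. By symmetry, $a'\leq0$, which is a
contradiction.
\end{proof}

For a $\Pi$-module $V$, put
\[
\widehat V_{(i,m)}=\Hom(T_{(i,m)},V)=\{u\in V_i : \mm^mu=0\},
\]
where the right hand side is zero for $m\leq0$. Then $\widehat V$ is a
$\Gamma$-graded $k[x,y,z]$-module, on which $z$ acts by the inclusions
$\widehat V_{(i,m)}\subset\widehat V_{(i,m+2)}$. Let $\overline V$ be its
largest quotient supported on $\Omega$. If $w=(i,m)$ with
$1\leq i,m\leq n$, the monomial basis shows that $\widehat{T_w}$ is
$k[x,y,z]/(x^i,y^{n-i+1},\mm^m)$, generated in degree $w$. The generators
of this ideal have degrees outside $\Omega$. Hence $\overline{T_w}=P_w$ if
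$w\in\Omega$, and $\overline{T_w}=0$ otherwise.

\begin{lemma}\label{R}
There is a rigid $\Pi$-module $R$ with $\overline R\cong M$ such that the
dimensions of the spaces $\widehat R_w$ are independent of $k$.
\end{lemma}
\begin{proof}
Replace each $P_w$ by $T_w$ in $P^1$ and $P^0$, and lift $\pi$ to a
morphism $T^1\to T^0$. Consider the universal morphism
\[
T^1\to I=\bigoplus_w T_w\otimes\Hom(T^1,T_w)^*,
\]
where the sum is over the $w=(i,m)\notin\Omega$ with $1\leq i,m\leq n$. The
socle of $T^1$ lies at odd vertices. The injective hulls of the simple
modules at these vertices are the $T_{(i,n)}$ with $i+n$ even, and
$(i,n)\notin\Omega$ because $n\geq18$. So $T^1\to I$ is injective. It
follows that every morphism from $T^1$ to a module $T_w$ with
$w\notin\Omega$ factors through $I$, since $T_w$ is injective if $m>n$.

Put $T'=T^0\oplus I$ and let $R$ be the cokernel of $T^1\to T'$. By
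Lemma~\ref{trigid}, the sequence
\[
0\to\widehat{T^1}\to\widehat{T'}\to\widehat R\to0
\]
is exact. This gives $\overline R\cong M$ and the claim about dimensions.

The kernel of the surjection $\Hom(T^1,R)\to\Hom(P^1,M)$ is spanned by
morphisms factoring through modules $T_w$ with $w\notin\Omega$, and hence
through $I$. So by Lemma~\ref{rigidpres}, the map
$\Hom(T',R)\to\Hom(T^1,R)$ is surjective. Its kernel is $\End(R)$. Writing
$h$ for $\dim\Hom$, we obtain
\[
h(R,R)=h(T',T')-h(T',T^1)-h(T^1,T')+h(T^1,T^1)=\tfrac12(R,R)
\]
from \eqref{cb} and Lemma~\ref{trigid}. By \eqref{cb} again, $R$ is rigid.
\end{proof}

\begin{theo}\label{main2}
Consider the type $D_N$ with $N\geq19$. For each prime $p$, there are an
element $e\in U(\mathfrak n)$ and, over each algebraically closed field
$k$, a component $Z_k$ whose string is independent of $k$, such that
\[
\varphi_{Z_k}(e)-\varphi_{Z_\C}(e)=
\begin{cases}
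\Delta_p&\text{if }\chr k=p,\\
0&\text{if }\chr k=0\text{ or }\chr k>p.
\end{cases}
\]
Consequently, the dual semicanonical bases over two fields of different
characteristics are different subsets of the graded dual of
$U(\mathfrak n)$.
\end{theo}
\begin{proof}
Let $n=N-1$ and $c=p+\dim R_2-\dim\widehat R_v$. Since $R$ is rigid, its
orbit is open. By Lemma~\ref{components}, the general extension $V$ of
$S_0^c$ by $R$ is a general point of a component $Z_k$. It is given by a
general linear map $V_0=k^c\to R_2$, which is injective. Its image meets
$\widehat R_v\subset R_2$ in a general subspace of dimension $p$. This
subspace maps isomorphically onto a general subspace $L$ of $M_v=H$.

To define strings, take $i_0=0$. Let the sequence $i_1,i_2,\ldots$ run
repeatedly through the odd vertices and then the even vertices. The string
of $V$ consists of $c$, of zeros at the later occurrences of the vertex
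$0$, and of the numbers $\dim\widehat R_{(i,m)}-\dim\widehat R_{(i,m-2)}$.
By Lemma~\ref{R}, it is independent of $k$.

Let $\gamma:\Gamma\to\N$ be supported on $\Omega$ and constant on each
hexagon. We consider flags in $V$ of the following type, read from the
bottom. For $m=1,\ldots,n+1$, the $m$th step is supported at the vertices
$i\geq1$ with $i+m$ even. It raises the dimension at $i$ to
$\dim\widehat R_{(i,m)}-\gamma_{(i,m)}$. We insert a step $S_0$ after the
twelfth step, and a step $S_0^{c-1}$ at the top. The vertices in one step
are pairwise non-adjacent, so this type is given by a monomial $e_\gamma$
in the divided powers. We put $e_\gamma=0$ if one of the multiplicities is
negative. The elements $e_\gamma$ do not depend on $k$, and almost all of
them vanish.

Given such a flag, let $U_{(i,m)}\subset R_i$ be the subspace reached after
the $m$th step. By induction on $m$, it is killed by $\mm^m$. The
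conditions for a flag of submodules say exactly that $U$ is a graded
submodule of $\widehat R$, and that the line chosen in $V_0$ maps into
$U_{(2,12)}=U_v$. The submodule $U$ has codimension $\gamma$, so it
contains all components of degree outside $\Omega$. It therefore
corresponds to a submodule of $\overline R=M$ of codimension $\gamma$, and
the line corresponds to a point of $\PP(L)$.

Thus the disjoint union of these flag varieties is $\mathcal Y_L$. For
$e=\sum_\gamma e_\gamma$, we get $\varphi_{Z_k}(e)=\chi(\mathcal Y_L)$, and
the formula follows from Proposition~\ref{jump}.

Finally, let $\chr k=p$, and let $\chr k'$ be zero or greater than $p$.
Suppose that $\varphi_{Z_k}=\varphi_{Z'}$ for a component $Z'$ over $k'$.
By Proposition~\ref{basis}, the component $Z'$ has the same string as
$Z_k$, so that $Z'=Z_{k'}$. This is impossible, since $\Delta_p\neq0$.
\end{proof}

\end{document}
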